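\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\usepackage[margin=3cm]{geometry}

\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\newcommand\IN{\mathbb{N}}
\newcommand\IZ{\mathbb{Z}}
\newcommand\IR{\mathbb{R}}
\newcommand\IE{\mathbb{E}}
\newcommand\IP{\mathbb{P}}
\newcommand\ind{\mathbf{1}}
\newcommand\cP{\mathcal{P}}
\newcommand\cG{\mathcal{G}}
\newcommand\bp{\bar{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Condensation in the chipping model with biased jumps}
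\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chipping model of Majumdar, Krishnamurthy and Barma, in which piles of particles hop on a lattice, merge on contact and shed single particles. Rajesh and Krishnamurthy predicted that a bias in the jumps destroys the condensation transition of this model in dimension one, but not above it. We prove that the transition takes place in every dimension $d\geq 3$, for every bias and every chipping rate. On a large torus, no site holds a positive fraction of the mass when the density is small, whereas at any density the mean number of particles outside the largest pile is at most an explicit constant times the volume. The same constant bounds all finite equilibrium densities of the infinite system. The proofs use no formula for the stationary measure or its correlations. They rest on a coupling that makes the path of one pile independent of a copy of the whole system.
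\end{abstract}

\section{Introduction}

\subsection{The chipping model}

A conservative particle system is said to \emph{condense} when a positive fraction of its mass gathers on a single site. A basic example far from equilibrium is the \emph{chipping model}, or conserved-mass aggregation model, of Majumdar, Krishnamurthy and Barma \cite{mkb1998,mkb2000}; see also \cite{krapivsky-redner1996}. Each site $x$ of $\IZ^d$, or of the torus $(\IZ/N\IZ)^d$, carries a pile of $\eta(x)\in\IN=\{0,1,\ldots\}$ particles. Given a probability $p$ on $\IZ^d$ and a number $w>0$, two kinds of transitions occur:
\begin{align}
\eta &\mapsto \eta+\eta(x)(\delta_{x+z}-\delta_x) &&\text{at rate } p(z), \label{eq:aggregation}\\
\eta &\mapsto \eta+\ind_{\eta(x)>0}(\delta_{x+z}-\delta_x) &&\text{at rate } w\,p(z). \label{eq:chipping}
\end{align}
In \eqref{eq:aggregation}, called \emph{aggregation}, a whole pile moves and joins the pile that it finds. In \eqref{eq:chipping}, called \emph{chipping}, one particle leaves its pile. Aggregation builds large piles and chipping erodes them, so the outcome should depend on the density $\rho$ of particles.

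\subsection{The role of the bias}

For symmetric nearest neighbour jumps, the stationary two-point functions solve a discrete Laplace equation. From it, Rajesh and Majumdar \cite{rajesh-majumdar2001} derived the critical density $\sqrt{1+w}-1$, which is the same in all dimensions. The jumps are \emph{biased} if $\sum_z zp(z)\neq 0$. In that case the equation acquires a first order term of unknown sign and size, and it no longer locates a transition, or even indicates that there is one.

The bias is believed to change the behaviour of the model as well. Using scaling arguments and simulations, Rajesh and Krishnamurthy \cite{rajesh-krishnamurthy2002} concluded that in dimension one it suppresses condensation at every density, the apparent critical density growing like $\log N$. This conclusion was later used to argue against jamming transitions in traffic models \cite{lzgm2004}. They also concluded that the effect is particular to the line: already in dimension two they found the bias to be irrelevant.

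\subsection{Relevant questions}

We are thus led to the following questions on the biased model in higher dimensions. We write $V=N^d$ for the volume of the torus.

\begin{itemize}
\item[(Q1)] When the density is large but fixed, does one site carry a number of particles of order $V$?
\item[(Q2)] Is there a finite limit to the density that the infinite system can sustain in equilibrium?
\item[(Q3)] Does the condensate disappear at small positive density, so that there is a phase transition?
\end{itemize}

We answer all three affirmatively for $d\geq 3$, for every $w>0$ and every finite range kernel $p$ whose support generates $\IZ^d$. Let $G$ be the Green function at the origin of the symmetrized kernel, and put $\rho_*=w(G+\frac12)$. Theorem \ref{thm:condensate} shows that, from any initial condition and after a time of order $V$, the largest pile contains on average all but about $\rho_*V$ of the particles. Theorem \ref{thm:equilibria} shows that the system on $\IZ^d$ has no equilibrium with density in $(\rho_*,\infty)$. Theorem \ref{thm:fluid} shows that at small density the largest pile has size $o(V)$.

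The idea is to follow one pile and to compare what it collects with what it sheds. The difficulty is that the pile disturbs its own surroundings: it leaves holes where it has collected mass, and it emits particles that it may collect again. With a bias, these holes and particles drift in a way that we cannot compute. However, each of them can be represented by a trajectory that is \emph{independent of the later jumps of the pile}. In dimension $d\geq3$, a random walk spends a bounded mean time near any independent trajectory, so the unknown drift does not matter.

\subsection{Previous results}

Condensation is well understood for zero range processes, thanks to their product stationary measures, see for instance \cite{armendariz-loulakis2009,gss2003}. The chipping model falls outside the class of mass transport models with such measures \cite{emz2004}. It is also monotone, a property which Rafferty, Chleboun and Grosskinsky \cite{rcg2018} showed to be incompatible with condensation at finite density for homogeneous systems with product measures, under a regularity assumption on their tails. For driven monotone systems without explicit equilibria, even the boundedness of the set of equilibrium densities is hard to decide, see \cite[Remark 2]{bgrs2006}. To our knowledge, the earlier evidence on the biased chipping model consists of the mean field, scaling and numerical studies \cite{mkb2000,rajesh-krishnamurthy2002}, and none of (Q1)--(Q3) had been answered rigorously in any dimension.

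\subsection{Plan of the paper}

In Section \ref{sec:high} we fix the notation, construct the coupling, and answer (Q1) and (Q2). In Section \ref{sec:low} we answer (Q3) and state the resulting phase transition in Corollary \ref{cor:transition}. Remarks \ref{rmk:high} and \ref{rmk:low} describe what is left open, which includes the dimensions one and two. Three technical lemmas are proved in the Appendix.

\section{High densities}
\label{sec:high}

From now on $d\geq3$, $w>0$, and $p$ is a probability on $\IZ^d\setminus\{0\}$ whose support is finite and generates the group $\IZ^d$. We call $r$ the largest norm of a point of this support, and on the torus we take $N>2r$. The letter $C$ stands for constants that depend only on $p$ and $w$; any further dependence is shown by a subscript. We set $\bp(z)=p(z)+p(-z)$, so that $\sum_z\bp(z)=2$, and
\[
\lambda(k)=\sum_z p(z)(1-\cos k\cdot z),\qquad
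G=\frac{1}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{dk}{\lambda(k)}<\infty,\qquad
\rho_*=w\Big(G+\frac12\Big).
\]

We use the graphical construction of Harris \cite{harris1972}. Let $\cP$ be a Poisson point measure which, for each site $x$ and each $z$, has \emph{aggregation atoms} at rate $p(z)$ and \emph{chipping atoms} at rate $wp(z)$. We say that these atoms have source $x$ and target $x+z$. The process \emph{driven by} $\cP$ applies \eqref{eq:aggregation} or \eqref{eq:chipping} at each atom. As the rates are bounded and the range is finite, it is well defined on $\IZ^d$ for every initial condition, and it is a Feller process for the product topology.

Both maps preserve the mass and the coordinatewise order. Hence two processes that are driven by the same atoms and differ by one particle keep differing by one particle, called a \emph{second class particle}. It follows every aggregation atom at its site, and it follows a chipping atom if and only if the smaller configuration is empty there.

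An \emph{equilibrium} is a stationary and translation invariant probability measure $\nu$ on $\IN^{\IZ^d}$, and its density is $\int\eta(0)\,d\nu$. The following two theorems answer (Q1) and (Q2).

\begin{theorem}[formation of a condensate]
\label{thm:condensate}
There is a sequence $\varepsilon_N\to0$, depending only on $p$, such that for all large $N$, every initial configuration of $n$ particles on the torus and all $t\geq0$,
\[
\IE\Big[n-\max_x\eta_t(x)\Big]
\leq(1+\varepsilon_N)\rho_*V+2n\exp\Big(-\frac{t}{(1+2G)V}\Big).
\]
\end{theorem}

\begin{theorem}[equilibrium densities]
\label{thm:equilibria}
If an equilibrium has finite density $\rho$, then $\rho\leq\rho_*$.
\end{theorem}

In the infinite system, the excess mass therefore moves to ever larger piles:

\begin{corollary}[escape of mass]
\label{cor:escape}
Let the initial law on $\IN^{\IZ^d}$ be translation invariant, with finite density $\rho>\rho_*$. Then, for every $K\in\IN$,
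\[
\liminf_{T\to\infty}\frac1T\int_0^T\IE\big[\eta_t(0)\ind_{\eta_t(0)>K}\big]\,dt\geq\rho-\rho_*.
\]
\end{corollary}

\begin{proof}
We have $\IE\eta_t(0)=\rho$ for all $t$, so the time averages of the laws of $\eta_t$ are tight. Their limit points are equilibria by the Feller property, and have finite density by Fatou's lemma. By Theorem \ref{thm:equilibria}, each of them gives mean at most $\rho_*$ to the bounded continuous function $\eta(0)\ind_{\eta(0)\leq K}$.
\end{proof}

\begin{remark}
\label{rmk:high}
\begin{itemize}
\item The first term in Theorem \ref{thm:condensate} does not depend on $n$. However many particles are added, the mean density outside the largest pile stays bounded in the long run.
\item The proofs in this section never use the direction in which chipped particles move. The three statements remain true, with the same $\rho_*$, if $p$ is replaced in \eqref{eq:chipping} by any other finite range kernel.
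\item The assumption $d\geq3$ enters through $G<\infty$. On the two-dimensional torus the analogue of $G$ is of order $\log N$, and our argument does not give condensation at a fixed density. We do not settle the predictions of \cite{rajesh-krishnamurthy2002} for $d=1$ and $d=2$.
\end{itemize}
\end{remark}

We now describe the coupling. A \emph{marker} is a massless point $Y_t$ which follows the aggregation atoms at its site and ignores the chipping atoms. It performs a random walk with rate one and kernel $p$, and $(\eta_t,Y_t)$ is a Markov process. The marked pile $\eta_t(Y_t)$ loses at most one particle at each chipping atom whose source is the marker. It gains particles at mean rate $a(\eta_t,Y_t)$, where
\begin{equation}
\label{eq:intake}
a(\eta,x)=\sum_z\bp(z)\eta(x+z)+w\sum_zp(z)\ind_{\eta(x-z)>0}
\end{equation}
is the \emph{intake} at $x$. Note that $a(\eta,x)$ is nondecreasing in $\eta$ and does not depend on $\eta(x)$. We set $h(t)=\max_x\IP(Y_t-Y_0=x)$. The next estimates are standard, and their proof is recalled in the Appendix.

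\begin{lemma}[heat kernel]
\label{lem:heat}
On $\IZ^d$ we have $\int_0^\infty h(t)\,dt\leq G$. On the torus, for all $x$ and $t>0$,
\[
\Big|\IP(Y_t-Y_0=x)-\frac1V\Big|\leq g_N(t)\leq Ct^{-d/2},
\]
where $g_N$ is decreasing and $\int_0^\infty g_N(t)\,dt\to G$ as $N\to\infty$.
\end{lemma}

Let us build $(\eta_t,Y_t)$ in a second way. Take a random walk $Y$ with rate one and kernel $p$, started at a given site and \emph{independent} of $\cP$ and of the initial configurations. Form $\tilde{\cP}$ from $\cP$ in two steps. First, delete each aggregation atom whose source is $Y_{t^-}$, where $t$ is the time of the atom. Second, at each jump time $t$ of $Y$, insert an aggregation atom with source $Y_{t^-}$ and target $Y_t$. In the joint filtration of $\cP$ and $Y$, the counting processes that make up $\tilde{\cP}$ have the same constant intensities as those of $\cP$, and they have no common jumps. By Watanabe's theorem \cite[Chapter II]{bremaud1981}, $\tilde{\cP}$ has the law of $\cP$ and is independent of the initial configurations.

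We let $\eta$ be driven by $\tilde{\cP}$, so that $Y$ is a marker for $\eta$. We let $\xi$ be driven by $\cP$, so that $\xi$ is a chipping model independent of $Y$. Exchanging some Poisson atoms for independent ones is a decoupling device also used for Kac-type particle systems in \cite{cortez2018,cortez-fontbona2016}.

Let $\cG_t$ be generated by the initial configurations, the \emph{whole} of $\cP$, and $(Y_s)_{s\leq t}$. Suppose that at $(\cG_t)$-stopping times $\tau_1\leq\tau_2\leq\cdots$ we modify $\xi$, the $i$-th modification being the addition or removal of one particle at a $\cG_{\tau_i}$-measurable site. Call $\xi^{(i)}$ the process that is driven by $\cP$ and undergoes only the first $i$ modifications, so that $\xi^{(0)}=\xi$. The following lemma is the main tool of the paper.

\begin{lemma}[decoupling]
\label{lem:decoupling}
For every $z$ and all $0\leq S\leq T$,
\[
\IE\int_0^T\sum_{i:\,\tau_i\leq t-S}\big|\xi^{(i)}_t-\xi^{(i-1)}_t\big|(Y_t+z)\,dt
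\leq\IE\big[\#\{i:\tau_i\leq T\}\big]\int_S^Th(u)\,du.
\]
\end{lemma}

\begin{proof}
For $u\geq0$, the configurations $\xi^{(i)}_{\tau_i+u}$ and $\xi^{(i-1)}_{\tau_i+u}$ differ by one particle, at a site $X^i_u$. After time $\tau_i$ both processes use only the atoms of $\cP$, so the entire trajectory $X^i$ is $\cG_{\tau_i}$-measurable. By the strong Markov property of $Y$ in the filtration $(\cG_t)$, on the event $\{\tau_i\leq T\}$ we have
\[
\IP\big(Y_{\tau_i+u}+z=X^i_u\,\big|\,\cG_{\tau_i}\big)\leq h(u).
\]
Integrate over $u\in[S,T]$, take expectations and sum over $i$.
\end{proof}

We first apply the lemma with the marker acting as a sink. Assume $\xi_0\leq\eta_0$. Let $\sigma$ start from $\xi_0$ and be driven by $\cP$, with the additional rule that all particles found at the site $Y_t$ are removed at once, also at time $0$. Call $A_t$ the number of particles removed during $[0,t]$. Call $J_t$ the number of chipping atoms up to time $t$ whose source is the marker, so that $\IE J_t=wt$.

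\begin{proposition}[lower bound on the intake]
\label{prop:lower}
For all $T\geq0$,
\begin{gather}
\eta_T(Y_T)-\eta_0(Y_0)\geq A_T-A_0-J_T,\label{eq:pathwise}\\
\Big(1+2\int_0^Th(u)\,du\Big)\IE A_T\geq\sum_z\bp(z)\int_0^T\IE\,\xi_t(Y_t+z)\,dt.\label{eq:absorbed}
\end{gather}
\end{proposition}

\begin{proof}
We check that $\sigma_t\leq\eta_t$ at all times. A deleted atom does not act on $\eta$, and it does not change $\sigma$ because $\sigma$ is empty at the marker. Any other atom of $\cP$ applies the same monotone map to both. A jump of $Y$ lowers $\eta$ only at the old position of the marker, where $\sigma$ vanishes.

Consequently, whenever $k$ particles of $\sigma$ are removed at a positive time, the marked pile of $\eta$ gains at least $k$ particles. That pile decreases only at the atoms counted by $J$, and by at most one each time. This gives \eqref{eq:pathwise}.

The process $A$ increases at mean rate $a(\sigma_t,Y_t)$, whence
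\[
\IE A_T\geq\sum_z\bp(z)\int_0^T\IE\,\sigma_t(Y_t+z)\,dt.
\]
Now list the removed particles one by one, in chronological order, and regard each removal as a modification of $\xi$. Then $\sigma_t=\xi^{(A_t)}_t$, and Lemma \ref{lem:decoupling} with $S=0$ gives
\[
\int_0^T\IE\,(\xi_t-\sigma_t)(Y_t+z)\,dt\leq\IE A_T\int_0^Th(u)\,du.
\]
The last two displays and $\sum_z\bp(z)=2$ yield \eqref{eq:absorbed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:condensate}]
Place a marker anywhere, and let $M_t=n-\eta_t(Y_t)$ be the mass outside the marked pile. It is enough to bound $\IE M_t$. Put $T=N^{5/2}$ and $t_0=N^{9/4}$, so that $N^2\ll t_0\ll T\ll V$.

Given $(\eta_0,Y_0)$, let $\xi_0$ be $\eta_0$ with the site $Y_0$ emptied. Then $A_0=0$. The process $\xi$ has $M_0$ particles and is independent of $Y$, so by Lemma \ref{lem:heat},
\[
\IE\,\xi_t(Y_t+z)\geq M_0\big(V^{-1}-g_N(t_0)\big)\qquad\forall t\geq t_0.
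\]
Thus \eqref{eq:absorbed} gives $\IE A_T\geq\alpha M_0$, where
\[
\alpha=\frac{2(T-t_0)\big(V^{-1}-g_N(t_0)\big)}{1+2T/V+2\int_0^\infty g_N}
=\frac{(2+o(1))\,T}{(1+2G)V}.
\]
Here we used that $Vg_N(t_0)\leq C(N^2/t_0)^{d/2}\to0$. In particular $0<\alpha<1/2$ for large $N$. By \eqref{eq:pathwise} we have $M_T\leq M_0-A_T+J_T$. Since the initial state was arbitrary, the Markov property of $(\eta_t,Y_t)$ gives
\[
\IE M_{s+T}\leq(1-\alpha)\IE M_s+wT\qquad\forall s\geq0.
\]
Iterating, and using $M_s\leq n$, we obtain
\[
\IE M_t\leq\frac{wT}{\alpha}+n(1-\alpha)^{\lfloor t/T\rfloor}\leq\frac{wT}{\alpha}+2ne^{-\alpha t/T}.
\]
Finally, $wT/\alpha=(1+o(1))\rho_*V$, and $\alpha/T\geq1/((1+2G)V)$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equilibria}]
Let $\nu$ be the equilibrium. Take $\xi_0=\eta_0$ with law $\nu$, and $Y_0=0$. By independence, $\IE\,\xi_t(Y_t+z)=\rho$. Proposition \ref{prop:lower} then reads
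\begin{equation}
\label{eq:two-bounds}
A_T\leq\eta_T(Y_T)+J_T,\qquad(1+2G)\,\IE A_T\geq2\rho T.
\end{equation}

We claim that $\eta_T(Y_T)/T\to0$ in probability. Start a marker for $\eta$ at every site, and let $Z(y)$ be the number of markers at $y$ at time $T$. Two markers are independent until they meet. Hence $\IE Z(Y_T)$ equals the mean number of sites visited up to time $T$ by the difference of two independent walks, which is at most $1+2T$. Also, by translation invariance, for every $f\geq0$,
\[
\IE f\big(\eta_T(Y_T),Z(Y_T)\big)=\IE\big[Z(0)f\big(\eta_T(0),Z(0)\big)\big].
\]
Distinguishing whether $Z(Y_T)$ exceeds $LT$ or not, we get for all $\varepsilon,L>0$
\[
\IP\big(\eta_T(Y_T)>\varepsilon T\big)\leq\frac{1+2T}{LT}+LT\,\nu\big(\eta(0)>\varepsilon T\big).
\]
The last term vanishes as $T\to\infty$ because $\rho<\infty$. Letting then $L\to\infty$ proves the claim.

Next, the family $(A_T/T)_{T=1,2,\ldots}$ is uniformly integrable. Indeed, let $B$ start from $0$ and increase by $\xi_{t^-}(x)$ whenever $Y$ jumps to $x$, or an atom of $\cP$ has source $x$ and target $Y_t$. Since $\sigma\leq\xi$, we have $A_T\leq\xi_0(0)+B_T$. The configuration $\xi_t(Y_t+\cdot)$ has law $\nu$ for each $t$, so the increments $B_{j+1}-B_j$ are identically distributed, with mean $(2+w)\rho$. Their averages are therefore uniformly integrable.

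By the first inequality in \eqref{eq:two-bounds}, it follows that $\IE(A_T-J_T)_+/T\to0$ along the integers. Hence $\limsup\IE A_T/T\leq w$, and the second inequality gives $2\rho\leq(1+2G)w$.
\end{proof}

\section{Low densities}
\label{sec:low}

In this section we work on the torus. From any configuration, a suitable sequence of aggregations brings all the particles to the origin. The process with $n$ particles therefore has a unique stationary law $\pi_{N,n}$, which is translation invariant by uniqueness. We write $\IE_{N,n}$ for the corresponding expectation. The next theorem, proved at the end of the section, answers (Q3).

\begin{theorem}[absence of a condensate]
\label{thm:fluid}
There exists $\rho_0>0$, depending only on $p$ and $w$, such that
\[
\lim_{N\to\infty}\ \max_{n\leq\rho_0V}\ \frac1{V^2}\,\IE_{N,n}\sum_x\eta(x)^2=0.
\]
\end{theorem}

\begin{corollary}[phase transition]
\label{cor:transition}
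Let $\Theta_N(\rho)=V^{-1}\IE_{N,\lfloor\rho V\rfloor}\max_x\eta(x)$. There is a critical density $\rho_c$, with $0<\rho_c\leq\rho_*<\infty$, such that
\[
\lim_{N\to\infty}\Theta_N(\rho)=0\quad\text{if }\rho<\rho_c,
\qquad
\limsup_{N\to\infty}\Theta_N(\rho)>0\quad\text{if }\rho>\rho_c.
\]
Moreover, $\liminf_{N\to\infty}\Theta_N(\rho)\geq\rho-\rho_*$ for every $\rho$.
\end{corollary}

\begin{proof}
The dynamics preserves the order, so $\Theta_N$ is nondecreasing. Define $\rho_c$ as the supremum of those $\rho$ for which $\Theta_N(\rho)\to0$. Theorem \ref{thm:fluid} and Jensen's inequality give $\rho_c\geq\rho_0$. Starting from the stationary law and letting $t\to\infty$ in Theorem \ref{thm:condensate} gives the last assertion, and with it $\rho_c\leq\rho_*$.
\end{proof}

\begin{remark}
\label{rmk:low}
\begin{itemize}
\item We do not identify $\rho_c$, and $\rho_*$ is not expected to be sharp. For small $w$ it has the same order as the value $\sqrt{1+w}-1$ found in \cite{rajesh-majumdar2001} for the symmetric model.
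\item Theorem \ref{thm:fluid} excludes piles of size comparable to $V$. It does not give the tail of the size of a typical pile, nor the existence of an equilibrium on $\IZ^d$ at each small density.
\end{itemize}
\end{remark}

A large pile sheds particles at rate $w$. To prove Theorem \ref{thm:fluid}, we will show that at small density its mean intake is strictly below $w$. For this, a positive fraction of the particles that it emits must get away. The next lemma says that an emitted particle stays away for a time $S$ with probability at least of order $S^{-1/4}$. Lemma \ref{lem:decoupling} will show that later returns account for a fraction at most of order $S^{-1/2}$, up to a finite volume correction.

\begin{lemma}[survival of an emitted particle]
\label{lem:survival}
Let $D$ be an adapted process on $\IZ^d$, with $D_0$ in the support of $p$, which jumps by $z$ at rate $\beta_tp(z)+p(-z)$ for some predictable $\beta_t\in[1,1+w]$. There is $c>0$, depending only on $p$ and $w$, such that
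\[
\IP\big(D_t\neq0\text{ for all }t\leq S\big)\geq cS^{-1/4}\qquad\forall S\geq1.
\]
\end{lemma}

We also need to know that several large piles are rarely next to one another. A crude bound is enough. Both lemmas are proved in the Appendix.

\begin{lemma}[moments at distinct sites]
\label{lem:moments}
Let $n\leq V$, and let $m_k$ be the maximum of $\IE_{N,n}[\eta(x_1)\cdots\eta(x_k)]$ over distinct sites $x_1,\ldots,x_k$. Then $m_2\leq CV^{2/5}$ and $m_3\leq CV^{4/5}$.
\end{lemma}

Denote by $U_R(\eta,x)=\sum_{0<|y-x|\leq R}\eta(y)$ the mass around $x$, where $|\cdot|$ is the distance on the torus.

\begin{proposition}[upper bound on the intake]
\label{prop:upper}
There are $c_0,C_0>0$, depending only on $p$ and $w$, with the following property. For each $\varepsilon>0$ there are $R$ and $C_\varepsilon$ such that, for all large $N$, every initial state $(\eta_0,Y_0)$ with $n\leq V$ particles and all $T>0$,
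\[
\IE\int_0^Ta(\eta_t,Y_t)\,dt
\leq\Big(w-c_0+C_0\frac{n+T}{V}\Big)T+\varepsilon V+C_\varepsilon U_R(\eta_0,Y_0).
\]
\end{proposition}

\begin{proof}
We use the coupling of Section \ref{sec:high}, with $\xi_0$ equal to $\eta_0$ with the site $Y_0$ emptied. This time the marker is both a sink and a source. Let $\tau_1<\tau_2<\cdots$ be the times of the chipping atoms whose source is the marker. The $i$-th \emph{emission} is the addition of one particle at the target of the $i$-th such atom.

Let $\zeta$ start from $\xi_0$, be driven by $\cP$ and receive all the emissions, with the rule that particles found at $Y_t$ are absorbed at once. Then $\eta_t\leq\zeta_t$ at all sites other than $Y_t$. Indeed, at time $\tau_i$ the target gains one particle in $\zeta$ and at most one in $\eta$. The deleted atoms change neither process, the remaining atoms of $\cP$ act monotonically on both, and a jump of $Y$ leaves an empty site behind in both. Therefore
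\begin{equation}
\label{eq:dominate}
\IE\int_0^Ta(\eta_t,Y_t)\,dt\leq\IE\int_0^Ta(\zeta_t,Y_t)\,dt,
\end{equation}
and the right side is the mean number of particles of $\zeta$ absorbed up to time $T$.

Define $\zeta^{(i)}$ like $\zeta$, but with only the first $i$ emissions. Define $\xi^{(i)}$ with the same $i$ emissions and no absorption, as in Lemma \ref{lem:decoupling}. By monotonicity, $\zeta^{(i)}\leq\xi^{(i)}$. From time $\tau_i$ on, $\zeta^{(i)}-\zeta^{(i-1)}$ consists of one second class particle, until that particle is absorbed. We call it the $i$-th emitted particle. For a constant $S\geq1$ chosen below, we call it \emph{young} before time $\tau_i+S$, and \emph{old} afterwards. The particles of $\zeta^{(0)}$ are always old.

\emph{Young particles.} Until its absorption, the position of an emitted particle relative to the marker, lifted to $\IZ^d$, has the jump rates of Lemma \ref{lem:survival}. To be absorbed while young, it must hit either $0$ or another point of $N\IZ^d$ within time $S$. For fixed $S$, the probability of the latter vanishes as $N\to\infty$. Put $\kappa=\frac c2S^{-1/4}$. Since $\IE J_T=wT$, for large $N$ the mean number of young particles absorbed up to time $T$ is at most
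\begin{equation}
\label{eq:young}
(1-\kappa)wT.
\end{equation}

\emph{Old particles.} At time $t$ they form the configuration $\zeta^{(j)}_t$ with $j=J_{(t-S)_+}$. They are absorbed at mean rate
\[
a(\zeta^{(j)}_t,Y_t)\leq(1+w)\sum_z\bp(z)\,\xi^{(j)}_t(Y_t+z).
\]
Write $\xi^{(j)}=\xi+\sum_{i\leq j}(\xi^{(i)}-\xi^{(i-1)})$. By Lemmas \ref{lem:heat} and \ref{lem:decoupling}, the mean number of old particles absorbed up to time $T$ is at most
\begin{equation}
\label{eq:old}
(1+w)\sum_z\bp(z)\int_0^T\IE\,\xi_t(Y_t+z)\,dt+2(1+w)\,wT\Big(\frac TV+CS^{-1/2}\Big).
\end{equation}
We fix $S$ so large that $2(1+w)CS^{-1/2}\leq\kappa/2$, and we put $c_0=w\kappa/2$.

\emph{The unmodified process.} It remains to bound the integral in \eqref{eq:old}. Let $L\geq1$. For $t\geq L$, independence gives $\IE\,\xi_t(Y_t+z)\leq nh(t)\leq n/V+Cnt^{-d/2}$. For $t\leq L$, label the particles of $\xi$, and let a chipping atom move the smallest label present. Each particle then jumps at rate at most $1+w$. By Markov's inequality, a particle that starts farther than $R>r$ from $Y_0$ is at $Y_t+z$ with probability at most $r(2+w)L/(R-r)$. Therefore
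\[
\int_0^T\IE\,\xi_t(Y_t+z)\,dt\leq\frac{nT}V+CnL^{-1/2}+\frac{CnL^2}{R-r}+L\,U_R(\eta_0,Y_0).
\]
Since $n\leq V$, choosing first $L$ and then $R$ makes the sum of the two middle terms smaller than $\varepsilon V/(2+2w)$. Adding \eqref{eq:young} and \eqref{eq:old} and using \eqref{eq:dominate} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Set $\rho_0=\min\{1,c_0/(2C_0)\}$. Let $n\leq\rho_0V$, run the process from $\pi_{N,n}$, and call
\[
Q=\IE\sum_x\eta_0(x)^2\leq V^2,\qquad I=\IE\sum_x\eta_0(x)^2a(\eta_0,x).
\]
We will bound $I$ from below by stationarity, and from above by Proposition \ref{prop:upper}.

Consider an atom whose source and target hold $u$ and $v$ particles. An aggregation changes $\sum_x\eta(x)^3$ by $3u^2v+3uv^2$, and a chipping with $u\geq1$ changes it by $3(v^2-u^2)+3(u+v)$. The mean rate of change is zero. In view of \eqref{eq:intake}, this gives $0\leq3I-3wQ+6wn$, that is,
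\begin{equation}
\label{eq:I-lower}
I\geq wQ-2wn.
\end{equation}
Likewise, an aggregation changes $\sum_x\eta(x)^2$ by $2uv$, and a chipping changes it by at least $-2u$. Hence
\begin{equation}
\label{eq:production}
\IE\sum_{x,z}p(z)\,2\eta_0(x)\eta_0(x+z)\leq2wn.
\end{equation}

For the upper bound, we let markers carry the weights $\eta_t(x)^2$. At time $0$, place at each site $x$ a marker of weight $\eta_0(x)^2$. Right after each atom, place a new marker at its target, of weight $2uv$ if it is an aggregation atom and of weight $2v+1$ if it is a chipping atom. Denote by $s_e$, $\Delta_e$ and $Y^e$ the birth time, the weight and the path of the marker $e$. By induction over the atoms,
\[
\eta_t(x)^2\leq\sum_{e:\,s_e\leq t}\Delta_e\ind_{Y^e_t=x}\qquad\text{for all $t$ and $x$}.
\]
Fix $\theta\in(0,1)$ and let $T=\theta V$. Multiplying by $a(\eta_t,x)$, summing over $x$ and integrating over $[0,T]$, we get
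\begin{equation}
\label{eq:markers}
TI\leq\IE\sum_{e:\,s_e\leq T}\Delta_e\int_{s_e}^{s_e+T}a(\eta_t,Y^e_t)\,dt.
\end{equation}
We apply the strong Markov property at each birth time, followed by Proposition \ref{prop:upper} with $\varepsilon=\theta^2$.

By Lemma \ref{lem:moments} and the bound $\eta_0(x)\leq V$, we have $\IE\sum_x\eta_0(x)^2U_R(\eta_0,x)\leq C_\theta V^{12/5}$. Since $C_0n/V\leq c_0/2$ and $\varepsilon V=\theta T$, the markers born at time $0$ contribute to \eqref{eq:markers} at most
\begin{equation}
\label{eq:initial}
Q\Big(w-\frac{c_0}2+C\theta\Big)T+C_\theta V^{12/5}.
\end{equation}

By \eqref{eq:production}, the markers born during $(0,T]$ have mean total weight at most $(4wn+wV)T\leq5wVT$. For these markers we also have
\[
\IE\sum_{e:\,0<s_e\leq T}\Delta_e\,U_R(\eta_{s_e},Y^e_{s_e})\leq C_\theta TV(m_3+m_2+1)\leq C_\theta TV^{9/5}.
\]
Indeed, an aggregation empties its source, so $\Delta_eU_R$ is a sum of products over three distinct sites of the configuration just before the atom. A chipping does not increase $U_R$ at its target, so only products over one or two distinct sites appear. Altogether, these markers contribute to \eqref{eq:markers} at most
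\begin{equation}
\label{eq:later}
5wVT\,(CT+\theta^2V)+C_\theta TV^{9/5}.
\end{equation}

Adding \eqref{eq:initial} and \eqref{eq:later} and dividing by $T=\theta V$ gives
\[
I\leq\Big(w-\frac{c_0}2\Big)Q+C\theta V^2+C_\theta V^{9/5}.
\]
Together with \eqref{eq:I-lower}, this yields $\frac{c_0}2Q\leq C\theta V^2+C_\theta V^{9/5}+2wV$, uniformly in $n\leq\rho_0V$. Divide by $V^2$, let $N\to\infty$, and then let $\theta\to0$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
The characteristic function of $Y_t-Y_0$ has modulus $e^{-t\lambda(k)}$. Since the support of $p$ generates $\IZ^d$, we have $\lambda(k)\geq|k|^2/C$ on $[-\pi,\pi]^d$. On $\IZ^d$, Fourier inversion gives $h(t)\leq g(t):=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-t\lambda(k)}dk$, and $\int_0^\infty g=G$. On the torus it gives the first inequality of the lemma, with
\[
g_N(t)=\frac1V\sum_{k\neq0}e^{-t\lambda(k)},
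\]
where $k$ ranges over $\frac{2\pi}N\IZ^d\cap(-\pi,\pi]^d$. The second inequality follows from the bound $\sum_{j\in\IZ^d\setminus\{0\}}e^{-s|j|^2}\leq Cs^{-d/2}$, valid for all $s>0$. Finally, $g_N(t)\to g(t)$ for each $t$ by convergence of Riemann sums, and $g_N(t)\leq\min\{1,Ct^{-d/2}\}$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:survival}]
We remove the drift by a projection, and then use a Lyapunov function in the manner of Lamperti \cite{lamperti1960}. As $d\geq3$, there is a linear surjection $\Pi:\IR^d\to\IR^2$ which vanishes on $\sum_zzp(z)$. The support of $p$ spans $\IR^d$, so we can normalize $\Pi$ in such a way that $\sum_zp(z)(\Pi z)(\Pi z)^{\mathsf T}$ is the identity. Then $W=\Pi D$ is a martingale whose jumps are bounded by a constant $b$, and $|W|^2$ has drift $2(\beta_t+1)\in[4,2(2+w)]$.

The function $f(y)=|y|^{1/2}$ on $\IR^2$ has Laplacian $\frac14|y|^{-3/2}$. By Taylor's formula, for both signs,
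\[
\sum_zp(z)\big[f(y\pm\Pi z)-f(y)\big]=\tfrac18|y|^{-3/2}+O(|y|^{-5/2}).
\]
Hence there is $r_0>0$ such that $f(W)$ is a submartingale as long as $|W|\geq r_0$. Put $L=4r_0+2\sqrt{(2+w)S}$. We proceed in three stages.

First, the support of $p$ contains two points with linearly independent images under $\Pi$. At least one of them, say $z$, is not parallel to $D_0$. With probability at least $(p(z)/(2+w))^j$, the first $j$ jumps of $D$ all equal $z$. For a large constant $j$, this takes $W$ to $\{|y|\geq4r_0\}$ while $D$ avoids $0$.

Second, start from $|W|\geq4r_0$ and stop when $W$ is outside $\{r_0\leq|y|<L\}$. This happens in finite time, because $|W|^2$ has drift at least $4$. By optional stopping, the probability $q$ of stopping in $\{|y|\geq L\}$ satisfies $2\sqrt{r_0}\leq\sqrt{r_0}+q\sqrt{L+b}$. Thus $q\geq S^{-1/4}/C$.

Third, start from $|W|\geq L$. By Doob's inequality, $W$ reaches $0$ within time $S$ with probability at most $2(2+w)S/L^2\leq1/2$.

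Each estimate holds conditionally on the past, and their product gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We use the classical duality for coalescing random walks (see \cite[Chapter V]{liggett1985}), treating chipping as an error term. Let $k\in\{2,3\}$. Define $F(x_1,\ldots,x_k)=\IE_{N,n}\prod_i\eta(x_i)$ if the sites are distinct, and $F=0$ otherwise.

Fix distinct $x_1,\ldots,x_k$. An aggregation with source $x_i$ makes the product $\prod_i\eta(x_i)$ vanish. An aggregation with target $x_i$ and source $y\notin\{x_1,\ldots,x_k\}$ increases it by $\eta(y)\prod_{j\neq i}\eta(x_j)$. A chipping can increase it only if its target is some $x_i$, and then by at most $\prod_{j\neq i}\eta(x_j)$. Stationarity therefore gives
\[
0\leq\sum_{i=1}^k\sum_zp(z)\big[F(x_1,\ldots,x_i-z,\ldots,x_k)-F(x_1,\ldots,x_k)\big]+kw\,m_{k-1}.
\]
Let $X^1,\ldots,X^k$ be independent walks with rate one and kernel $p(-\cdot)$, started at $x_1,\ldots,x_k$. Apply Dynkin's formula up to time $t$ or up to their first collision, whichever comes first. Since $F\geq0$, and $F$ vanishes at a collision,
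\[
F(x_1,\ldots,x_k)\leq\IE F(X^1_t,\ldots,X^k_t)+kwt\,m_{k-1}.
\]
The sum of $F$ over its last variable is at most $n\,m_{k-1}$. Conditioning on the first $k-1$ walks, we conclude that
\[
m_k\leq\big(nh(t)+kwt\big)m_{k-1}.
\]
Take $t=V^{2/5}$. By Lemma \ref{lem:heat} and $d\geq3$, we have $nh(t)\leq1+CVt^{-3/2}\leq CV^{2/5}$. Thus $m_k\leq CV^{2/5}m_{k-1}$, and the lemma follows from $m_1=n/V\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{armendariz-loulakis2009}
I.~Armend\'ariz and M.~Loulakis.
Thermodynamic limit for the invariant measures in supercritical zero range processes.
\emph{Probab. Theory Related Fields}, 145:175--188, 2009.

\bibitem{bgrs2006}
C.~Bahadoran, H.~Guiol, K.~Ravishankar, and E.~Saada.
Euler hydrodynamics of one-dimensional attractive particle systems.
\emph{Ann. Probab.}, 34:1339--1369, 2006.

\bibitem{bremaud1981}
P.~Br\'emaud.
\emph{Point Processes and Queues: Martingale Dynamics}.
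Springer, 1981.

\bibitem{cortez2018}
R.~Cortez.
Particle system approach to wealth redistribution.
arXiv preprint, 2018.

\bibitem{cortez-fontbona2016}
R.~Cortez and J.~Fontbona.
Quantitative propagation of chaos for generalized Kac particle systems.
\emph{Ann. Appl. Probab.}, 26:892--916, 2016.

\bibitem{emz2004}
M.~R. Evans, S.~N. Majumdar, and R.~K.~P. Zia.
Factorized steady states in mass transport models.
\emph{J. Phys. A}, 37:L275--L280, 2004.

\bibitem{gss2003}
S.~Grosskinsky, G.~M. Sch\"utz, and H.~Spohn.
Condensation in the zero range process: stationary and dynamical properties.
\emph{J. Stat. Phys.}, 113:389--410, 2003.

\bibitem{harris1972}
T.~E. Harris.
Nearest-neighbor Markov interaction processes on multidimensional lattices.
\emph{Adv. Math.}, 9:66--89, 1972.

\bibitem{krapivsky-redner1996}
P.~L. Krapivsky and S.~Redner.
Transitional aggregation kinetics in dry and damp environments.
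\emph{Phys. Rev. E}, 54:3553--3561, 1996.

\bibitem{lamperti1960}
J.~Lamperti.
Criteria for the recurrence or transience of stochastic process.~I.
\emph{J. Math. Anal. Appl.}, 1:314--330, 1960.

\bibitem{lzgm2004}
E.~Levine, G.~Ziv, L.~Gray, and D.~Mukamel.
Phase transitions in traffic models.
\emph{J. Stat. Phys.}, 117:819--830, 2004.

\bibitem{liggett1985}
T.~M. Liggett.
\emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem{mkb1998}
S.~N. Majumdar, S.~Krishnamurthy, and M.~Barma.
Nonequilibrium phase transitions in models of aggregation, adsorption, and dissociation.
\emph{Phys. Rev. Lett.}, 81:3691--3694, 1998.

\bibitem{mkb2000}
S.~N. Majumdar, S.~Krishnamurthy, and M.~Barma.
Nonequilibrium phase transition in a model of diffusion, aggregation, and fragmentation.
\emph{J. Stat. Phys.}, 99:1--29, 2000.

\bibitem{rcg2018}
T.~Rafferty, P.~Chleboun, and S.~Grosskinsky.
Monotonicity and condensation in homogeneous stochastic particle systems.
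\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:790--818, 2018.

\bibitem{rajesh-krishnamurthy2002}
R.~Rajesh and S.~Krishnamurthy.
Effect of spatial bias on the nonequilibrium phase transition in a system of coagulating and fragmenting particles.
\emph{Phys. Rev. E}, 66:046132, 2002.

\bibitem{rajesh-majumdar2001}
R.~Rajesh and S.~N. Majumdar.
Exact phase diagram of a model with aggregation and chipping.
\emph{Phys. Rev. E}, 63:036114, 2001.

\end{thebibliography}

\end{document}
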